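# Hilbert cubes of hyperbolic surfaces.

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the space of non-compact hyperbolic surfaces with a base vector, viewed inside the Chabauty space of closed subgroups of $\mathrm{PSL}(2,\mathbb R)$. We show that the closure of the set of planar surfaces is homeomorphic to the Hilbert cube, and that the planar surfaces of infinite type form a copy of Hilbert space. More generally, the non-compact surfaces of genus at most $g$ form a contractible Hilbert cube manifold. The bound on the genus is necessary, since without it the space is not even an absolute neighbourhood retract. The proof uses two surgeries, performed far from the base point, which continuously remove all but a finite part of the topology.

**Classification AMS:** 30F35, 57N20, 22E40

## 1 - Introduction.

**1.1 - The Chabauty space of $\mathrm{PSL}(2,\mathbb R)$.** The closed subgroups of a Lie group $G$ form a compact, metrizable space $\mathrm{Sub}(G)$, called its *Chabauty space*. Here $H_n\to H$ whenever every element of $H$ is a limit of elements $\gamma_n\in H_n$, and every accumulation point of such a sequence lies in $H$. The problem of determining the topology of $\mathrm{Sub}(G)$ has been solved for very few groups (see the survey [14]).

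Throughout, $G=\mathrm{PSL}(2,\mathbb R)$ is the automorphism group of the Poincaré disk $\mathbb D$, and $\mathcal H\subseteq\mathrm{Sub}(G)$ is the set of discrete, torsion-free subgroups. The map $\Gamma\mapsto X_\Gamma:=\mathbb D/\Gamma$ identifies $\mathcal H$ with the space of complete, connected, oriented hyperbolic surfaces furnished with a unit tangent vector. Convergence in $\mathcal H$ means that larger and larger balls about the base points become almost isometric (see [8]). Surfaces of all topological types are thus assembled in a single space. The closed surfaces make up countably many finite-dimensional manifolds, and we are concerned with the rest.

**1.2 - Previous results.** Hubbard & Pourezza show in [16] that $\mathrm{Sub}(\mathbb R^2)$ is a $4$-sphere. The groups $\mathbb R^n$ are studied by Kloeckner in [17], and the Heisenberg group by Bridson, de la Harpe & Kleptsyn in [6].

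For $\mathrm{PSL}(2,\mathbb R)$, Baik & Clavier describe in [2] the closure of the set of cyclic subgroups. In [4], Biringer, Lazarovich & Leitner determine the homotopy type of the space of elementary subgroups, and study the closure of the space of lattices of each topological type. All of these spaces are finite-dimensional, and the groups of infinite covolume are deferred in [4] to a sequel. For $\mathcal H$ as a whole, one has

**Theorem 1.1, Warakkagun [20].** *$\mathcal H$ is path-connected.*

Zevenbergen shows in [22] that the corresponding space of hyperbolic $3$-manifolds of infinite volume is not path-connected.

**1.3 - Main results.** For $g\in\mathbb N\cup\{\infty\}$, let $\mathcal N_g\subseteq\mathcal H$ denote the set of non-compact surfaces of genus at most $g$. No restriction is placed on the number or the geometry of the ends. Let $Q:=[0,1]^{\mathbb N}$ denote the Hilbert cube. We prove

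**Theorem 1.2.** *The closure of $\mathcal N_0$ in $\mathrm{Sub}(G)$ is homeomorphic to $Q$. The subspace of $\mathcal N_0$ consisting of surfaces of infinite type is homeomorphic to the Hilbert space $\ell^2$.*

This is a counterpart for Fuchsian groups of the theorem [11] of Curtis & Schori on hyperspaces of Peano continua. We deduce it from our second result. Recall that a *$Q$-manifold* is a separable, metrizable space locally homeomorphic to open subsets of $Q$.

**Theorem 1.3.** *For every finite $g$, $\mathcal N_g$ is a contractible $Q$-manifold. On the other hand, $\mathcal N_\infty$ is not an absolute neighbourhood retract, and in particular is not a $Q$-manifold.*

Thus, in bounded genus, the hyperbolic plane, the thrice-punctured sphere and the surfaces with a Cantor set of ends all have homeomorphic neighbourhoods. These results do not describe the whole of $\mathrm{Sub}(G)$. We do not treat groups with torsion, and we do not identify the homeomorphism type of $\mathcal N_\infty$.

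**1.4 - Pinchings and erosions.** By the theorems of Hanner and Toruńczyk recalled in Section 4.1, the main task is to deform every surface slightly, and continuously, into one of finite type. Restricting to a large ball does not work, since holes appear abruptly at the local maxima of the distance function. We remove instead those points from which it is cheap to reach infinity, where lengths are weighted as in Floyd's completion [12]. We call this an *erosion*.

In positive genus, an end may be approximated by compact pieces hidden behind long collars, and these cannot be reached cheaply from infinity. We cut them off by *pinching* the collars. Pinching by means of grafting is studied in [4], where a general continuity theorem is proven. Here we perturb the metric explicitly inside the collar and then correct by a conformal factor, which is how Alvarez & Smith describe graftings in [1]. As in [1], infinite-dimensionality comes from surgeries carried out far enough away to have little effect on a given compact set.

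## 2 - Analytic preliminaries.

**2.1 - Limits of Fuchsian groups.** Let $h_0$ and $d$ denote the hyperbolic metric and distance of $\mathbb D$. For $H\in\mathrm{Sub}(G)$, define
$$
d_H(z):=d(z,H\cdot0),\qquad \iota(H):=\min\Big(1,\inf_{\gamma\in H\setminus\{1\}}d(0,\gamma0)\Big).
$$
The function $d_H(z)$ is continuous in $(H,z)$.

For $\Gamma\in\mathcal H$, the base point of $X_\Gamma$ is the image of $0$, and $B_R$ denotes the ball of radius $R$ about it. Let $\Gamma_R$ denote the subgroup generated by those elements which move $0$ by at most $2R+1$. It contains the image of $\pi_1(B_R)$.

For non-elliptic $\gamma\neq1$, the logarithm of $\sinh(d(z,\gamma z)/2)$ is $1$-Lipschitz in $z$. Thus, if an essential loop of length $\delta\le1$ meets $B_r$, then
$$
\iota(\Gamma)\le2e^r\delta.\tag{1}
$$

Fix a norm on the Lie algebra of $G$, and let $\mathfrak m$ denote the set of non-elliptic unit vectors modulo sign. For $\xi\in\mathfrak m$ and $a>0$, denote
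$$
Z(\xi,a):=\exp(\mathbb Za\xi),\qquad Z(\xi,0):=\exp(\mathbb R\xi).
$$
Since $u\mapsto\exp(u\xi)$ is proper, uniformly in $\xi$, the map $Z$ is continuous. It is injective, and therefore embeds $\mathfrak m\times[0,1]$ in $\mathrm{Sub}(G)$. We denote $\mathcal M:=Z(\mathfrak m\times\{0\})$, which is a closed Möbius band. The following facts are well known (c.f. [2] and [4]).

**Lemma 2.1.**

*(1) $\overline{\mathcal N}_g=\mathcal N_g\cup\mathcal M$, and $\iota$ is continuous over this set. In particular, $\{\Gamma\in\mathcal N_g\mid\iota(\Gamma)\ge\epsilon\}$ is compact for all $\epsilon>0$.*

*(2) For all $R$, there exists $\delta>0$ such that $\Gamma_R$ is cyclic whenever $\Gamma\in\mathcal H$ and $\iota(\Gamma)\le\delta$.*

*(3) If $\Gamma_n\to\Gamma$ in $\mathcal H$, and if $\gamma_n\in\Gamma_n$ converges to a hyperbolic element $\gamma$, then, for large $n$, $\gamma_n$ is primitive if and only if $\gamma$ is.*

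**Proof:** Let $\Gamma_n\in\mathcal H$ converge to $H$. Ellipticity is an open condition, so $H$ has no elliptic element. If $\iota(\Gamma_n)$ is bounded below, then $H\in\mathcal H$ and $\iota(\Gamma_n)\to\iota(H)$. Every compact subsurface of $X_H$ then embeds in $X_{\Gamma_n}$ for large $n$, so that $H$ lies in $\mathcal N_g$ if the $\Gamma_n$ do.

Suppose that $\iota(\Gamma_n)\to0$, and let $\gamma_n$ realise $\iota(\Gamma_n)$. Then $\gamma_n$ is primitive and tends to $1$. If $\eta_n\in\Gamma_n$ is bounded, then $\eta_n\gamma_n\eta_n^{-1}\to1$. By the Margulis lemma, for large $n$, $\eta_n$ preserves the fixed point set of $\gamma_n$, and so lies in $\langle\gamma_n\rangle$. This proves (2), and shows that $H=\lim\langle\gamma_n\rangle\in\mathcal M$. Since $Z(\xi,a)\in\mathcal N_0$ for $a>0$, (1) follows.

If $\gamma=\eta^k$ in $\Gamma$, and $\eta_n\in\Gamma_n$ tends to $\eta$, then $\eta_n^k\gamma_n^{-1}$ tends to $1$, and is thus eventually trivial. Conversely, if $\gamma_n=\eta_n^{k_n}$ with $k_n\geq2$, then $(\eta_n)$ subconverges to a non-trivial element of $\Gamma$ with the same axis as $\gamma$. Thus $(k_n)$ is bounded along this subsequence, and $\gamma$ is a proper power. This proves (3). $\square$

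**2.2 - Limits of uniformising maps.** Let $\phi:\mathbb D\to\mathbb D$ be a covering map onto an open set, with $\phi(0)=0$. We say that $\phi$ is *compatible* with $H\in\mathrm{Sub}(G)$ whenever, for all $\gamma\in H$ and all $z\in\phi^{-1}(\gamma0)$, there exists $\gamma'\in G$ such that $\gamma'0=z$ and $\phi\gamma'=\gamma\phi$. We then define the closed subgroup
$$
\phi^*H:=\{\gamma'\in G\mid\phi\gamma'=\gamma\phi\text{ for some }\gamma\in H\}.
$$

In our applications, $\phi$ will uniformise a component of an $H$-invariant open set carrying an $H$-invariant conformal structure. Such a map is compatible with $H$. If, in addition, $H\in\mathcal N_g$, then $\phi$ identifies $X_{\phi^*H}$ with an open subset of $X_H$, so that $\phi^*H\in\mathcal N_g$.

**Lemma 2.2.** *Let $\phi_n$ and $\phi$ be compatible with $H_n$ and $H$ respectively. If $H_n\to H$, and if $\phi_n\to\phi$ locally uniformly, then $\phi_n^*H_n\to\phi^*H$.*

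**Proof:** Suppose that $\phi_n\gamma_n'=\gamma_n\phi_n$, and that $\gamma_n'\to\gamma'$ along a subsequence. Then $\gamma_n0=\phi_n(\gamma_n'0)$ is bounded, so that $(\gamma_n)$ subconverges to some $\gamma\in H$, and $\phi\gamma'=\gamma\phi$.

Conversely, suppose that $\phi\gamma'=\gamma\phi$, and let $\gamma_n\in H_n$ tend to $\gamma$. Since $\phi$ is a local homeomorphism, a degree argument yields $z_n\to\gamma'0$ with $\phi_n(z_n)=\gamma_n0$. Compatibility gives elements $\gamma_n'\in\phi_n^*H_n$ with $\gamma_n'0=z_n$. Every accumulation point of this bounded sequence is a lift of $\gamma\phi$ which agrees with $\gamma'$ at $0$, and therefore equals $\gamma'$. $\square$

Let $F\subseteq\mathbb D\setminus\{0\}$ be closed in $\mathbb D$. Let $\phi_F$ denote the holomorphic universal covering of the component of $\mathbb D\setminus F$ containing $0$, normalised by $\phi_F(0)=0$ and $\phi_F'(0)>0$. Convergence of closed subsets of $\mathbb D$ is defined as for closed subgroups. The next lemma is Hejhal's form [15] of the Carathéodory kernel theorem.

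**Lemma 2.3.** *Suppose that $F_n\to F$, and that $0\notin F_n$ for all $n$. If $0\notin F$, then $\phi_{F_n}\to\phi_F$ locally uniformly. If $0\in F$, then $\phi_{F_n}\to0$ locally uniformly.*

**Proof:** Let $\phi$ be a subsequential limit. By Hurwitz's theorem, either $\phi$ is constant, or its image avoids $F$. This proves the second assertion.

If $0\notin F$, then, for all $r<1$, the set $\phi_F(r\overline{\mathbb D})$ eventually avoids $F_n$. By the Schwarz lemma, $\phi'(0)\ge\phi_F'(0)$. Thus $\phi$ is non-constant and lifts through $\phi_F$, and the equality case of the Schwarz lemma gives $\phi=\phi_F$. $\square$

Now let $\Omega\ni0$ be a simply connected subdomain of $\mathbb D$. We call a smooth metric $h$ over $\Omega$ *admissible* whenever it is complete, its curvature lies in $[-2,-1/2]$, and it equals $h_0$ over the hyperbolic ball of radius $1$ about $0$, which is assumed to lie in $\Omega$. By the Ahlfors–Schwarz–Yau lemma [21], there is a unique conformal diffeomorphism $\psi:\mathbb D\to(\Omega,h)$ with $\psi(0)=0$ and $\psi'(0)>0$, and it satisfies
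$$
\tfrac12h_0\le\psi^*h\le2h_0.\tag{2}
$$

**Lemma 2.4.** *Let $(\Omega_n,h_n)$ and $(\Omega,h)$ be admissible. Suppose that every compact subset of $\Omega$ eventually lies in $\Omega_n$, and that $h_n\to h$ uniformly over it. Then $\psi_n\to\psi$ locally uniformly.*

**Proof:** Since $h$ is complete, the $h_n$-balls of any given radius about $0$ eventually lie in a fixed compact subset of $\Omega$. By (2), $(\psi_n)$ and $(\psi_n^{-1})$ therefore subconverge to mutually inverse homeomorphisms between $\mathbb D$ and $\Omega$. The dilatations with respect to $h$ tend locally uniformly to $1$, so the limit is conformal. All these maps are holomorphic in a fixed neighbourhood of $0$, so the limit is normalised, and equals $\psi$. $\square$

## 3 - Pinchings and erosions.

Throughout this section, $g$ is finite.

**3.1 - Pinchings.** Let $\chi:\mathbb R\to[0,1]$ be smooth and even, equal to $1$ precisely over $[-1,1]$, and supported in $[-2,2]$. Choose $t_0\in(0,10^{-3}]$ such that $4t_0\|\chi''\|_{L^\infty}\le1$, and denote
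$$
\mathcal A:=\{(\Gamma,t)\mid\Gamma\in\mathcal N_g,\ 0\le t\le t_0\,\iota(\Gamma)^2\}.
$$

Let $(\Gamma,t)\in\mathcal A$, and consider a primitive closed geodesic of length $l\le2t$ in $X_\Gamma$. Let $r$ be the signed distance to it, and denote $s:=l\sinh(r)$. By the collar lemma (see [7]), the annuli $\{|s|\le1\}$ about these geodesics are embedded and pairwise disjoint. Over each of them, the hyperbolic metric is
$$
\frac{ds^2}{q(s)}+q(s)\,d\theta^2,\qquad\theta\in\mathbb R/\mathbb Z,\tag{3}
$$
where $q(s)=s^2+l^2$. We replace this function by
$$
q(s):=s^2+l^2\big(1-\chi(l/t)\chi(s/\sqrt t)\big).\tag{4}
$$
The new function vanishes precisely when $l\le t$ and $s=0$. We say that the geodesics of length at most $t$ are *pinched*, and we obtain a smooth metric over their complement. When $t=0$, nothing is changed.

Let $\Omega_{\Gamma,t}$ be the component containing $0$ of the complement in $\mathbb D$ of the lifts of the pinched geodesics. It is convex. Let $h_{\Gamma,t}$ be the lift to it of the new metric. We verify that this metric is admissible.

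The curvature of (3) is $-q''/2$, which differs from $-1$ by at most $2t\|\chi''\|_{L^\infty}\le1/2$.

The metric is only modified where $|s|\le2\sqrt t$, and every such point lies on an essential loop of length at most $3\sqrt t$. By (1), at these points,
$$
d_\Gamma\ge\log\frac{\iota(\Gamma)}{6\sqrt t}>1.\tag{5}
$$

Finally, a path of finite length crosses the unmodified annuli $\{1/2\le|s|\le1\}$ only finitely often. It therefore eventually remains either where the metric is unchanged, or inside a single collar. Since $q=s^2$ near a pinched geodesic, it converges in both cases. The metric is thus complete.

Let $\psi_{\Gamma,t}:\mathbb D\to\Omega_{\Gamma,t}$ denote the resulting uniformising map. It is compatible with $\Gamma$, and $\psi_{\Gamma,0}=\mathrm{Id}$.

**Lemma 3.1.** *$\psi_{\Gamma,t}$ depends continuously on $(\Gamma,t)\in\mathcal A$ in the locally uniform sense.*

**Proof:** Suppose that $(\Gamma_n,t_n)\to(\Gamma,t)$. We verify the hypotheses of Lemma 2.4. When $t=0$, they follow from (5).

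Suppose that $t>0$, and let $K\ni0$ be a compact, connected subset of $\Omega_{\Gamma,t}$. The modification multiplies the metric by $\lambda$ along the curves of constant $s$, and by $1/\lambda$ orthogonally to them, where
$$
\tanh^2(r)\le\lambda:=\frac{q(s)}{s^2+l^2}\le1.
$$

Consider primitive elements $\gamma_n\in\Gamma_n$ whose modified strips meet $K$. They move some point of $K$ by at most $1$, and so subconverge to a non-trivial $\gamma\in\Gamma$. If $\gamma$ is parabolic, then their axes leave every compact set, and $\lambda\to1$ uniformly over $K$. If $\gamma$ is hyperbolic, then it is primitive by Lemma 2.1, and the axes and lengths converge. In particular, for large $n$, no pinched axis meets $K$.

Conversely, every primitive hyperbolic element of $\Gamma$ is a limit of such elements of $\Gamma_n$. Since (4) is continuous in $(s,l,t)$, the metrics converge uniformly over $K$. $\square$

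**3.2 - The escape function.** A *datum* will be a pair $(H,t)$ of one of the following two types:

(a) $H\in\overline{\mathcal N}_0$ and $t=0$; or

(b) $(H,t)\in\mathcal A$ and $t>0$.

The two types are regarded as forming separate spaces. For type (a), we set $\Omega_{H,0}:=\mathbb D$ and $\psi_{H,0}:=\mathrm{Id}$.

Define the *weighted length* of a path $c$ in $\mathbb D$ to be $\int_ce^{-2d_H}dl$, where $dl$ is the length element of $h_0$. To every point lying on a lift of a primitive closed geodesic of length $l<t$, we assign the *toll*
$$
\max\Big(0,\frac{2l-t}{t-l}\Big).
$$
It vanishes for $l\le t/2$ and diverges as $l$ tends to $t$. There are no such points for type (a).

An *$R$-escape* from $z$ is a path starting at $z$ and ending either in $\{d_H\ge R\}$ or at a point carrying a toll. Its *cost* is its weighted length, to which the toll is added in the second case. Let $\tau_R(z)$ be the infimal cost of an $R$-escape from $z$. It is non-decreasing in $R$, and we define the *escape function* by
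$$
\tau:=\lim_{R\to\infty}\tau_R.
$$

Minimising geodesics from the base point show that $\tau(0)\le1/2$. The functions $\tau_R$ and $\tau$ are $H$-invariant, and are $1$-Lipschitz for the weighted length, and hence for $d$. In particular, $\tau_R\to\tau$ locally uniformly. If no point of $\{d_H<R\}$ carries a toll, then
$$
\tau\ge\tfrac12\big(e^{-2d_H}-e^{-2R}\big).\tag{6}
$$

**Lemma 3.2.** *If $z$ is an interior point of a closed Jordan domain $K\subseteq\Omega_{H,t}$, then $\tau(z)>\min_{\partial K}\tau$.*

**Proof:** No point of $K$ carries a toll. Thus, for large $R$, every $R$-escape from $z$ meets $\partial K$, and before doing so it covers a weighted length bounded below by a positive constant independent of $R$. The result follows upon letting $R$ tend to infinity. $\square$

The bound on the genus enters only through the following estimate.

**Lemma 3.3.** *For every compact set of data and for all $\eta>0$, there exists $R$ such that, for every datum in this set, $\tau\le\eta$ over $\{d_H\ge R\}$. Consequently, $\tau\le\tau_R+\eta$ everywhere.*

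**Proof:** If $H\in\mathcal M$, then $\tau=\frac12e^{-2d_H}$, so we may suppose that $H\in\mathcal N_g$ and work in $X:=X_H$.

Fix $r>1$. Upon smoothing the distance function and applying Sard's theorem and the coarea formula, we obtain a compact, connected, smoothly bounded subsurface $S$ such that
$$
B_r\subseteq S\subseteq B_{r+2},\qquad\mathrm{Length}(\partial S)\le L,
$$
where $L$ only depends on $r$. Let $y\notin S$, and let $C$ be the closure of the component of $X\setminus S$ containing $y$.

*Suppose first that $C$ is non-compact, or meets a closed geodesic of length at most $t/2$.* Let $A$ be a maximal $1$-separated subset of $X$. Upon lifting to $\mathbb D$, we see that $A$ has at most $c_1e^u$ points in $B_u$. Here and below, the $c_i$ are universal constants.

The open unit balls about the points of $A$ cover the connected set $C$. Any two points of $C$ are therefore joined by a broken geodesic, with segments of length at most $2$, whose interior vertices are distinct points of $A$ lying within distance $1$ of $C$. Its weighted length is at most
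$$
c_2\sum_{a\in A,\ d_H(a)\ge r-1}e^{-2d_H(a)}\le c_3e^{-r}.
$$
Since $C$ contains either arbitrarily distant points or points of zero toll, $\tau(y)\le c_3e^{-r}$.

*Suppose now that $C$ is compact and meets no such geodesic.* We show that $d(y,S)$ is bounded in terms of $r$ and the compact set of data. Since $X\setminus C$ is connected, if $C$ has genus $k$ and $b$ boundary components, then
$$
k+b-1\le g.
$$
For data of type (a), $C$ is therefore a disk. It lifts to $\mathbb D$, where it lies in the convex hull of its boundary, and so $d(y,S)\le L$.

For data of type (b), $\pi_1(C)$ has rank at most $2g+1$. Lift $C$ to the cover of $X$ determined by the image of this group. The convex core of this cover has area at most $4\pi g$. Its complement carries a vector field of divergence $1$ and norm at most $1$ which vanishes along the boundary of the core. Indeed, in the usual normal coordinate $u$, we take $\tanh(u)\partial_u$ over a funnel. When the core is empty, we take $\tanh(u/2)\partial_u$ over a disk and $\partial_u$ over a punctured disk. By the divergence theorem,
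$$
\mathrm{Area}(C)\le4\pi g+L.
$$

Let $\epsilon>0$ be a lower bound for $t$ and $\iota(H)$. Choose $\delta$ less than the Margulis constant and such that $2e^{r+2}\delta<\epsilon$. By (1), the set of points lying on essential loops of length less than $\delta$ avoids $S$. A component of this set which meets $C$ would thus lie in $C$. Being relatively compact, it would be a collar about a geodesic of length less than $\delta\le t/2$, which is excluded.

The injectivity radius is therefore at least $\delta/2$ over $C$. Along a shortest path from $y$ to $S$, we then find at least $d(y,S)/\delta-1$ disjoint, embedded balls of radius $\delta/2$ contained in $C$. Together with the area bound, this bounds $d(y,S)$.

Now choose $r$ with $c_3e^{-r}\le\eta$, and then $R$ so large that every point outside $B_R$ falls under the first case. The final assertion follows since $\tau$ is $1$-Lipschitz for the weighted length and is bounded above by the toll. $\square$

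**Lemma 3.4.** *$\tau$ depends continuously on the datum in the locally uniform sense.*

**Proof:** Let $(H_n,t_n)\to(H,t)$, and denote the escape functions by $\tau^n$ and $\tau$. Since they are $1$-Lipschitz, it suffices to prove convergence at each point $z$. Fix $\eta$, and let $R>d_H(z)$ be as in Lemma 3.3 for all these data.

Consider an $(R+1)$-escape from $z$ for the limiting datum. If it ends in $\{d_H\ge R+1\}$, then it is an $R$-escape for $(H_n,t_n)$ for large $n$. If it ends on an axis, then, by Lemma 2.1, it becomes one after an arbitrarily short extension. In both cases the costs converge, so that
$$
\limsup\tau^n(z)\le\tau(z)+\eta.
$$

Conversely, consider almost optimal $(R+1)$-escapes from $z$ for $(H_n,t_n)$, stopped if they reach $\{d_{H_n}=R+1\}$. Their hyperbolic lengths are bounded, so they lie in a fixed compact set, over which the weights converge uniformly.

Those which end in $\{d_{H_n}\ge R+1\}$ are $R$-escapes for $(H,t)$ for large $n$. If infinitely many end on axes, then their tolls are bounded, so that $l_n/t_n$ is bounded away from $1$. By Lemma 2.1, these axes subconverge to that of a primitive element of $H$ of length $l\in(0,t)$, and the tolls converge. Thus
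$$
\tau(z)\le\liminf\tau^n(z)+\eta,
$$
and the result follows since $\eta$ is arbitrary. $\square$

**3.3 - Erosions.** Given a datum $(H,t)$ and $0<\sigma<\tau(0)$, denote
$$
\psi:=\psi_{H,t},\qquad F:=\psi^{-1}(\{\tau\le\sigma\}).
$$
The set $F$ is $\psi^*H$-invariant, and we define the *erosion*
$$
E(H,t,\sigma):=\phi_F^*(\psi^*H).\tag{7}
$$
Geometrically, we pinch, we delete $\{\tau\le\sigma\}$, and we uniformise the component containing the base point.

By Lemma 3.2, a Jordan curve in $\mathbb D\setminus F$ encloses no point of $F$. Thus $\phi_F$ is injective and, when $H$ is discrete, the eroded surface embeds $\pi_1$-injectively in $X_H$.

For data of type (b) and $\sigma\ge\tau(0)$, we define $E(H,t,\sigma)$ to be the trivial group. Finally, we set $E(H,0,0):=H$.

**Theorem 3.5.**

*(1) $E(\Gamma,t,\sigma)\in\mathcal N_g$ is continuous in $(\Gamma,t,\sigma)$, for data of type (b) and $\sigma>0$.*

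*(2) $E(\Gamma,t,t)\in\mathcal N_g$ is continuous in $(\Gamma,t)\in\mathcal A$.*

*(3) $E(H,0,\sigma)\in\overline{\mathcal N}_0$ is continuous in $(H,\sigma)\in\overline{\mathcal N}_0\times[0,1/2)$.*

*(4) The rank of $E(\Gamma,t,\sigma)$ is bounded as $(\Gamma,t)$ varies in a compact set of data with $\Gamma$ discrete, and $\sigma$ is bounded away from $0$.*

**Proof:** Consider a convergent sequence of data, and let $\sigma_n\to\sigma>0$. By Lemmas 3.1 and 3.4, $\tau^n\circ\psi_n\to\tau\circ\psi$ locally uniformly. By Lemma 3.2, every point of $F$ is a limit of points where $\tau\circ\psi<\sigma$. It follows that $F_n\to F$. When $\sigma<\tau(0)$, continuity now follows from Lemmas 2.2 and 2.3.

To complete the proof of (1), it remains to consider the case where $\sigma_n<\tau^n(0)$ and $\sigma=\tau(0)$. By Lemma 2.3, $\phi_{F_n}\to0$. Let $\gamma_n'$ be a bounded sequence of elements of the eroded groups, and let $\gamma_n\in\Gamma_n$ be the corresponding elements. Then
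$$
\gamma_n0=\psi_n\phi_{F_n}(\gamma_n'0)\to0.
$$
Since $\iota(\Gamma_n)$ is bounded below, $\gamma_n$ is eventually trivial. Since $\psi_n\phi_{F_n}$ is injective, so is $\gamma_n'$. The eroded groups thus converge to the trivial group.

By (5) and (6), $\tau(0)>2/5$ for every datum, and $\tau(0)=1/2$ for type (a). For (2) and (3), it therefore only remains to consider the case where $t_n$ and $\sigma_n$ both tend to $0$. Then $\psi_n\to\mathrm{Id}$ and, by (5) and (6), $F_n\to\emptyset$. Lemmas 2.2 and 2.3 again apply.

Finally, under the hypotheses of (4), Lemma 3.3 shows that the eroded surface $U$ lies in $B_R$ for some fixed $R$. It therefore lifts to a $\pi_1$-injective open subsurface of the non-compact surface $\mathbb D/\Gamma_R$. Since $\iota(\Gamma)$ is bounded below, the rank of $\Gamma_R$ is bounded above.

Now $\mathbb D/\Gamma_R$ is the interior of a compact surface with boundary. In this surface, no complementary component of a compact, $\pi_1$-injective subsurface of $U$ is a disk. By additivity of the Euler characteristic, the rank of such a subsurface is at most that of $\Gamma_R$. These subsurfaces exhaust $U$, and (4) follows. $\square$

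## 4 - Polyhedra and Hilbert cubes.

**4.1 - Infinite-dimensional topology.** All spaces in this section are separable and metrizable, and we write ANR for absolute neighbourhood retract. Polyhedra and $Q$-manifolds are ANRs, the property of being an ANR is local, and every ANR has the homotopy type of a CW-complex. We require three further results.

**Theorem 4.1, Hanner [13].** *Suppose that, for every open cover $\mathcal U$ of $Y$, the identity of $Y$ is homotopic to a map which factors through an ANR, by a homotopy each of whose tracks lies in some element of $\mathcal U$. Then $Y$ is an ANR.*

**Theorem 4.2, Toruńczyk [19], Chapman [9].** *Let $Y$ be a locally compact ANR. If, for all $k$, any two maps $[0,1]^k\to Y$ can be uniformly approximated by maps with disjoint images, then $Y$ is a $Q$-manifold. Every compact, contractible $Q$-manifold is homeomorphic to $Q$.*

A closed subset of $Q$ is a *$Z$-set* whenever the identity is a uniform limit of maps whose images avoid it.

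**Theorem 4.3, Curtis [10].** *Let $B\subseteq Q$ be a countable union of $Z$-sets. If there is a homotopy $(f_u)_{u\in[0,1]}$ of $Q$ such that $f_0=\mathrm{Id}$ and $f_u(Q)\subseteq B$ for all $u>0$, then $Q\setminus B$ is homeomorphic to $\ell^2$.*

**4.2 - Finitely generated groups.** For $\Gamma\in\mathcal H$, let $D_\Gamma$ denote its closed Dirichlet polygon centred at $0$. For $\gamma\in\Gamma\setminus\{1\}$, let $w(\gamma)$ denote the Euclidean diameter of $D_\Gamma\cap\gamma D_\Gamma$. The elements with $w(\gamma)>0$ are the side pairings, and they generate $\Gamma$. They are finite in number when $\Gamma$ is finitely generated (see [3]).

Let $\mathcal F_N\subseteq\mathcal N_g$ denote the set of groups whose Dirichlet polygon has at most $N$ sides. Its elements have rank at most $N$. Conversely, every $\Gamma\in\mathcal N_g$ of rank $n$ lies in $\mathcal F_{6n}$. Indeed, if $D_\Gamma$ has $e$ pairs of sides and $v$ cycles of vertices in $\mathbb D$, then $1-e+v=1-n$ and $3v\le2e$, so that $e\le3n$.

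**Lemma 4.4.** *For all $N$ and all $\epsilon>0$, the set $\mathcal F_N\cap\{\iota\ge\epsilon\}$ is homeomorphic to a compact semialgebraic set. Its intersection with $\mathcal F_{N'}$, for $N'\le N$, corresponds to a closed semialgebraic subset.*

**Proof:** For $\Gamma\in\mathcal F_N$, consider the measure over $\overline{\mathbb D}\times\overline{\mathbb D}$ given by
$$
\mu_\Gamma:=\sum_{\gamma\ne1}w(\gamma)\,\delta_{(\gamma0,\gamma^{-1}0)},
$$
and let $m(\Gamma)$ be the vector of its moments of degree at most $2N$. Since $\mu_\Gamma$ has at most $N$ atoms, it is determined by $m(\Gamma)$. Since $\gamma$ is determined by $(\gamma0,\gamma^{-1}0)$, the map $m$ is injective.

Suppose that $\Gamma_n\to\Gamma$ in $\mathcal H$, and that $\gamma_n\in\Gamma_n$ tends to $\gamma\ne1$. Limits in $\mathbb D$ of points of $D_{\Gamma_n}\cap\gamma_nD_{\Gamma_n}$ lie in $D_\Gamma\cap\gamma D_\Gamma$. Conversely, an interior point of this segment is strictly closer to $0$ and $\gamma0$ than to all other points of the orbit, and so is such a limit. Thus $w(\gamma_n)\to w(\gamma)$.

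If instead $\gamma_n$ diverges, then the Euclidean diameter of its bisector tends to $0$, and so does $w(\gamma_n)$. It follows that $\mathcal F_N$ is closed in $\mathcal N_g$ and that $m$ is continuous over it. By compactness, $m$ embeds $\mathcal F_N\cap\{\iota\ge\epsilon\}$.

Now consider a tuple $(\gamma_1,\dots,\gamma_k)$, with $k\le N$, which is closed under inversion, contains no involution, and for which the points $0,\gamma_10,\dots,\gamma_k0$ are distinct. Let $D$ be the set of points at least as close to $0$ as to every $\gamma_i0$. This tuple is the set of side pairings of an element of $\mathcal H$ if and only if

(i) the bisector of each $\gamma_i$ contains a side of $D$;

(ii) $\gamma_i^{-1}$ maps this side onto the side of $\gamma_i^{-1}$; and

(iii) the angles in each cycle of vertices in $\mathbb D$ sum to $2\pi$.

Necessity is standard. Conversely, under these conditions, gluing the sides yields a hyperbolic surface. It is complete, because $d(0,\cdot)$ descends to a proper, $1$-Lipschitz function over it. The tuple thus generates a group in $\mathcal H$ with fundamental polygon $D$. Since $D$ contains the Dirichlet polygon, the two coincide.

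These conditions are semialgebraic in the tuple, and so are the weights $w(\gamma_i)$. The genus and the compactness of the surface only depend on the combinatorics of the gluing. The shortest displacement of $0$ is realised by a side pairing, so the condition $\iota\ge\epsilon$ is semialgebraic too. The result now follows from the Tarski–Seidenberg theorem (see [5]). $\square$

**4.3 - Surfaces of bounded genus.** Suppose that $g$ is finite, and fix a metric over $\mathrm{Sub}(G)$. In this section, we show

**Theorem 4.5.** *$\mathcal N_g$ is a contractible $Q$-manifold.*

Erosions provide small perturbations of bounded rank. We also need small perturbations of large rank, which we obtain by drawing punctures out of the eroded set.

**Lemma 4.6.** *For every compact $K\subseteq\mathcal N_g$, for all $\epsilon>0$, and for all $n$, there exists a continuous map $f:K\to\mathcal N_g$, which is $\epsilon$-close to the inclusion, and all of whose values have rank at least $n$.*

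**Proof:** Let $R$ be large. By (5) and (6), we may choose $0<t\le1/R$ such that, for all $\Gamma\in K$, the pair $(\Gamma,t)$ lies in $\mathcal A$ and the ball $B_{R+2n+2}$ avoids both the pinched geodesics and $\{\tau\le t\}$. By Lemma 3.3, there exists $R'>R+2n+2$ such that $\tau\le t$ over $\{d_\Gamma\ge R'\}$ for all $\Gamma\in K$.

Every non-compact surface contains a minimising ray issuing from its base point. We may therefore cover $K$ by finitely many open sets $V_i$, each furnished with a unit speed geodesic ray $c_i$ from $0$ in $\mathbb D$, such that
$$
u-1<d_\Gamma(c_i(u))\le u\qquad\text{for all }\Gamma\in V_i\text{ and }0\le u\le R'+1.\tag{8}
$$
Let $\beta_i:K\to[0,1]$ be continuous functions, supported in $V_i$, with $\max_i\beta_i=1$. For $\Gamma\in V_i$ and $1\le j\le n$, denote
$$
z_{ij}(\Gamma):=c_i\big(\beta_i(\Gamma)(R+2j)+(1-\beta_i(\Gamma))(R'+1)\big).
$$
With $\psi:=\psi_{\Gamma,t}$, define
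$$
F(\Gamma):=\psi^{-1}\Big(\{\tau\le t\}\cup\bigcup_{i:\,\Gamma\in V_i}\ \bigcup_j\Gamma\cdot z_{ij}(\Gamma)\Big),\qquad f(\Gamma):=\phi_{F(\Gamma)}^*(\psi^*\Gamma).
$$

The orbit of $z_{ij}(\Gamma)$ varies continuously over $V_i$, and it lies in $\{\tau\le t\}$ wherever $\beta_i$ vanishes. As in the proof of Theorem 3.5, $F(\Gamma)$ therefore varies continuously over $K$, and $f$ is continuous by Lemmas 2.2 and 2.3.

The surface of $f(\Gamma)$ is obtained from that of $E(\Gamma,t,t)$ by deleting finitely many points. If $\beta_i(\Gamma)=1$, then, by (8), the points $z_{ij}(\Gamma)$ project to $n$ distinct points of $B_{R+2n+2}$, and all of these are deleted. The rank of $f(\Gamma)$ is thus at least $n$.

Finally, carry out this construction for a sequence $R_k\to\infty$, and let $\Gamma_k\to\Gamma$ in $K$. Then $\psi_k\to\mathrm{Id}$ and $F_k(\Gamma_k)\to\emptyset$, so that $f_k(\Gamma_k)\to\Gamma$. By compactness of $K$, $f$ is $\epsilon$-close to the inclusion for large $R$. $\square$

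**Proof of Theorem 4.5:** By Lemma 2.1, $\mathcal N_g$ is locally compact. Let $\mathcal U$ be an open cover. Using Item (2) of Theorem 3.5 and a partition of unity, we find a continuous, positive function $t\le t_0\iota^2$ over $\mathcal N_g$ such that every track of the homotopy
$$
f_u(\Gamma):=E\big(\Gamma,u\,t(\Gamma),u\,t(\Gamma)\big),\qquad u\in[0,1],
$$
lies in an element of $\mathcal U$.

By Item (4) of the same theorem, for all $j\geq0$, there exists $N_j$ such that $f_1$ maps $\{\iota\ge2^{-j-1}\}$ into $\mathcal F_{N_j}$. Thus $f_1$ factors, by way of $\Gamma\mapsto(f_1(\Gamma),\iota(\Gamma))$, through the space
$$
P:=\bigcup_{j\ge0}\mathcal F_{N_j}\times[2^{-j-1},2^{-j}].
$$
By Lemma 4.4, every point of $P$ has a neighbourhood homeomorphic to a compact semialgebraic set. Such sets are polyhedra (see [5]), and $P$ is therefore an ANR. By Theorem 4.1, so is $\mathcal N_g$.

Since $\tau(0)\le1/2$, increasing $\sigma$ linearly from $t(\Gamma)$ to $1/2$ in $E(\Gamma,t(\Gamma),\sigma)$ yields a homotopy from $f_1$ to a constant map. Thus $\mathcal N_g$ is contractible.

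Finally, consider two maps of a cube into $\mathcal N_g$, with images in a compact set $K$. We compose the first with $\Gamma\mapsto E(\Gamma,t,t)$, for a small constant $t$. The resulting groups have rank less than some $n$. We compose the second with the map given by Lemma 4.6 for this $n$. These approximations have disjoint images, and the result follows by Theorem 4.2. $\square$

**4.4 - Planar surfaces.** It remains to understand the boundary $\mathcal M$. In genus zero, erosions remove the topology on both sides of a long collar, and this allows us to push $\mathcal M$ inwards.

**Lemma 4.7.** *For all $\epsilon>0$, the identity of $\overline{\mathcal N}_0$ is homotopic to a map with values in $\mathcal N_0$, by a homotopy whose tracks have diameter less than $\epsilon$.*

**Proof:** By Item (3) of Theorem 3.5, for small $\sigma>0$, the identity is homotopic to
$$
f(H):=E(H,0,\sigma)
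$$
with tracks of diameter less than $\epsilon/2$. This map preserves $\mathcal N_0$. It also preserves $\mathcal M$, since a connected group preserves each component of an invariant open set.

Let $R$ be given by Lemma 3.3 for all data of type (a) and for $\eta=\sigma$. For $\Gamma\in\mathcal N_0$, the group $f(\Gamma)$ is isomorphic to a subgroup of $\Gamma_R$. By Lemma 2.1, it is therefore cyclic when $\iota(\Gamma)$ is small. Furthermore, by continuity, $f(\Gamma)$ approaches $\mathcal M$ as $\iota(\Gamma)$ tends to $0$.

Thus, for small $\delta\in(0,1/2)$, there are continuous functions $\xi$ and $a$ over $\{\iota\le\delta\}$, with values in $\mathfrak m$ and $[0,1/2]$ respectively, such that $f=Z(\xi,a)$. Over this set, we continue the homotopy by
$$
Z\big(\xi(H),\,a(H)+u(\delta-\iota(H))\big),\qquad u\in[0,1],
$$
and elsewhere we keep it stationary. This is continuous and ends in $\mathcal N_0$. By uniform continuity of $Z$, its tracks have diameter less than $\epsilon/2$ for small $\delta$. $\square$

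**Proof of Theorem 1.2:** By Lemma 4.7 and Theorems 4.1 and 4.5, the compact space $\overline{\mathcal N}_0$ is a contractible ANR. Any two maps of a cube into it may be approximated by maps into $\mathcal N_0$, and hence by maps with disjoint images. By Theorem 4.2, it is homeomorphic to $Q$.

Let $B$ be the union of $\mathcal M$ and the set of finitely generated groups in $\mathcal N_0$. It is the union over all $N$ of the compact sets
$$
\mathcal M\cup\big(\mathcal F_N\cap\{\iota\ge1/N\}\big).
$$
By Lemmas 4.7 and 4.6, each of these is a $Z$-set. By Theorem 3.5, the homotopy $H\mapsto E(H,0,u/4)$ starts at the identity and takes values in $B$ for all $u\in(0,1]$. The second assertion now follows from Theorem 4.3. $\square$

**4.5 - Surfaces of unbounded genus.** When the genus is unbounded, compact pieces hidden behind a single short geodesic carry cycles of arbitrarily large dimension.

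**Theorem 4.8.** *$\mathcal N_\infty$ is not an ANR.*

**Proof:** Let $\gamma_0\in G$ be a translation along an axis through $0$, of length $l_0<1$ less than the Margulis constant. Let $W$ be a small, open neighbourhood of $\gamma_0$ in $G$, whose elements are hyperbolic with translation lengths in a compact interval $I\subseteq(0,\infty)$.

Let $V\subseteq\mathcal N_\infty$ be the set of groups containing a primitive element of $W$, and let $K\subseteq V$ be the set of groups in which $\gamma_0$ itself is a primitive element. By Lemma 2.1, $V$ is open. Since $\iota=l_0$ over $K$, this set is compact.

For $\Gamma\in V$, the Margulis lemma shows that the primitive element in $W$ is unique. It varies continuously, and defines an oriented, simple, closed geodesic $c_\Gamma$ in $X_\Gamma$. We mark on $c_\Gamma$ the foot of the perpendicular from $0$.

For $k\ge1$, let $M_k$ be the moduli space of compact hyperbolic surfaces of genus $k$ with one geodesic boundary component carrying a marked point. It is a manifold, over which the boundary length is a submersion with fibres of dimension $6k-3$. Adding nodal surfaces to the fibre over $l_0$ yields a closed, oriented orbifold $\overline M_k(l_0)$ (see [18]).

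Given a point of this orbifold, we keep the component containing the boundary, attach a funnel, and place the base vector at the marked point, tangent to the boundary and with the funnel on its right. Taking the axis of $\gamma_0$ to point along the base vector of $\mathbb D$, this defines a continuous map
$$
j_k:\overline M_k(l_0)\to K.
$$

By varying the boundary length in Fenchel–Nielsen coordinates, we obtain a section of $M_k$ over $I$. It has a tubular neighbourhood $\Delta\times I$, where $\Delta$ is a closed ball of dimension $6k-3$ and the second coordinate is the boundary length.

Define $\kappa:V\to\Delta/\partial\Delta$ as follows. If $c_\Gamma$ bounds on its left a compact surface lying in $\Delta\times I$, then $\kappa(\Gamma)$ is its first coordinate. Otherwise, $\kappa(\Gamma)$ is the collapsed point. This map is continuous. Indeed, a compact surface bounded by $c_\Gamma$ persists, and varies continuously, under perturbations of $\Gamma$. Moreover, since the surfaces in $\Delta\times I$ have bounded diameter, the condition of bounding one of them is closed in $V$.

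The composition $\kappa\circ j_k$ simply collapses the complement of a ball, and so has degree $\pm1$. The homomorphism
$$
H_{6k-3}(K;\mathbb Q)\to H_{6k-3}(V;\mathbb Q)
$$
is therefore non-zero for all $k$.

However, if $\mathcal N_\infty$ were an ANR, then $V$ would have the homotopy type of a CW-complex. Up to homotopy, the inclusion of the compact set $K$ would then factor through a finite complex, and would vanish in homology in all large degrees. This is a contradiction. $\square$

Theorem 1.3 follows from Theorems 4.5 and 4.8.

## 5 - Bibliography.

[1] Alvarez S., Smith G., Earthquakes and graftings of hyperbolic surface laminations, *Int. Math. Res. Not.*, (2022), no. 4, 2824–2860

[2] Baik H., Clavier L., The space of geometric limits of one-generator closed subgroups of $\mathrm{PSL}_2(\mathbb R)$, *Algebr. Geom. Topol.*, **13**, (2013), 549–576

[3] Beardon A. F., *The Geometry of Discrete Groups*, Graduate Texts in Mathematics, **91**, Springer, (1983)

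[4] Biringer I., Lazarovich N., Leitner A., On the Chabauty space of $\mathrm{PSL}_2(\mathbb R)$, I: lattices and grafting, arXiv:2110.14401

[5] Bochnak J., Coste M., Roy M.-F., *Real Algebraic Geometry*, Springer, (1998)

[6] Bridson M. R., de la Harpe P., Kleptsyn V., The Chabauty space of closed subgroups of the three-dimensional Heisenberg group, *Pacific J. Math.*, **240**, (2009), 1–48

[7] Buser P., *Geometry and Spectra of Compact Riemann Surfaces*, Progress in Mathematics, **106**, Birkhäuser, (1992)

[8] Canary R. D., Epstein D. B. A., Green P., Notes on notes of Thurston, in *Analytical and Geometric Aspects of Hyperbolic Space*, LMS Lecture Note Series, **111**, CUP, (1987), 3–92

[9] Chapman T. A., *Lectures on Hilbert Cube Manifolds*, CBMS Regional Conference Series, **28**, AMS, (1976)

[10] Curtis D. W., Boundary sets in the Hilbert cube, *Topology Appl.*, **20**, (1985), 201–221

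[11] Curtis D. W., Schori R. M., Hyperspaces of Peano continua are Hilbert cubes, *Fund. Math.*, **101**, (1978), 19–38

[12] Floyd W. J., Group completions and limit sets of Kleinian groups, *Invent. Math.*, **57**, (1980), 205–218

[13] Hanner O., Some theorems on absolute neighborhood retracts, *Ark. Mat.*, **1**, (1951), 389–408

[14] de la Harpe P., Spaces of closed subgroups of locally compact groups, arXiv:0807.2030

[15] Hejhal D. A., Universal covering maps for variable regions, *Math. Z.*, **137**, (1974), 7–20

[16] Hubbard J., Pourezza I., The space of closed subgroups of $\mathbb R^2$, *Topology*, **18**, (1979), 143–146

[17] Kloeckner B., The space of closed subgroups of $\mathbb R^n$ is stratified and simply connected, *J. Topol.*, **2**, (2009), 570–588

[18] Mirzakhani M., Weil–Petersson volumes and intersection theory on the moduli space of curves, *J. Amer. Math. Soc.*, **20**, (2007), 1–23

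[19] Toruńczyk H., On CE-images of the Hilbert cube and characterization of $Q$-manifolds, *Fund. Math.*, **106**, (1980), 31–40

[20] Warakkagun S., The space of vectored hyperbolic surfaces is path-connected, arXiv:2311.16667

[21] Yau S.-T., A general Schwarz lemma for Kähler manifolds, *Amer. J. Math.*, **100**, (1978), 197–203

[22] Zevenbergen M., Connectivity in the space of framed hyperbolic 3-manifolds, arXiv:2410.15537
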